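\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\title{A short proof of the limit theorem for the discrete convex LSE of a pmf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balabdaoui, Durot and Koladjo proved that the rescaled error of the least squares estimator (LSE) of a finitely supported convex probability mass function (pmf) converges weakly to the projection of a Gaussian vector onto a cone. We check from the definition of the LSE that, once the empirical pmf is close to the true one, the error of the LSE is exactly the projection of the empirical error onto that cone. Their theorem then follows from the multinomial central limit theorem. The identity also gives a Berry--Esseen bound.
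\end{abstract}

\noindent Keywords: convex pmf, least squares, limit distribution, projection, shape constraints

\section{Introduction}

Limit theorems for shape-constrained estimators are commonly obtained by characterizing the estimator through a system of inequalities, proving tightness, and passing to the limit in the system. For a monotone density, the characterization goes back to \citet{Gre56} and the limit distribution to \citet{Rao69}. For a convex density, both are due to \citet{GJW01}.

\medskip

In the discrete setting, \citet{JW09} found the limit distribution for a monotone probability mass function (pmf). The least squares estimator (LSE) $\widehat p_n$ of a convex pmf $p_0$ was introduced by \citet{DHKR13}. When $p_0$ has a finite support, the main theorem of \citet[Theorem 4.2]{BDK14} states that $\sqrt n(\widehat p_n-p_0)$ converges weakly, jointly with its first two cumulative sums, and that the limit is the projection of a Gaussian vector onto a cone $\cC(\cK)$ of piecewise convex vectors. Their proof follows the route just described. It uses Fenchel characterizations of both the estimator and the limit, consistency, recovery of the true knots, control of the support of $\widehat p_n$, tightness and a Skorokhod representation along subsequences. Several of these steps rest in turn on structural results of \citet{DHKR13}.

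\medskip

Our aim is to prove the same theorem, under the same assumptions, without any of these steps. Let $p_n$ be the empirical pmf and $\Pi$ the projection onto $\cC(\cK)$. We write down the candidate
\[
p_0+\Pi(p_n-p_0)
\]
and make two verifications: no convex sequence is closer to $p_n$, and the candidate is itself convex if $p_n-p_0$ is small. It is then the LSE, and the theorem follows because $\Pi$ is continuous and positively homogeneous.

\medskip

The scheme of an exact identity followed by the continuous mapping theorem is borrowed from monotone problems, where the estimator eventually splits into separate isotonic regressions; see \citet{JW09} and especially \citet{AP18}. That slack constraints disappear in the limit is also a classical idea \citep{Che54,Gey94}. Its exact form for polyhedra is the reduction lemma of variational analysis \citep[Section 2E]{DR09}. That lemma does not apply directly here, since the support is unknown and the LSE is subject to infinitely many constraints. What we add is the observation that a single sign, that of the last coordinate of $\Pi(p_n-p_0)$, takes care of all the constraints beyond the last knot. No preliminary study of the LSE or of its support is then needed.

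\medskip

The shortest alternative that we know combines the directional differentiability of projections in Hilbert space \citep{Zar71} with the directional delta method \citep{Sha91,Dum93}, as \citet{FS19} do for general convex sets. This describes the limit as a projection onto the tangent cone at $p_0$ of the set of convex sequences in $\ell_2$. That cone is infinite-dimensional, and neither contains $\cC(\cK)$ nor is contained in it. To reach the theorem, one must still show that the two projections of the Gaussian vector agree, which amounts to the two verifications above. Since these verifications already prove the theorem, both general results can be dispensed with.

\medskip

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:identity} states the identity. Section~\ref{sec:asymp} gives the limit theorem and two complements, namely the characterization of the limit and a rate of convergence. The proofs are in Section~\ref{sec:proofs}; the first two of them form the complete proof of the limit theorem.

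\section{Notation}\label{sec:notation}

We mostly keep the notation of \citet{BDK14}.

\begin{itemize}
\item Sequences are indexed by $\NN=\{0,1,\dots\}$, and $\|\cdot\|$ is the $\ell_2$-norm. For a sequence $p$, let $\Delta p(k)=p(k+1)-2p(k)+p(k-1)$ for $k\ge1$, and
\[
F_p(x)=\sum_{j=0}^{x}p(j),\qquad H_p(x)=\sum_{k=0}^{x-1}F_p(k),\qquad x\in\NN .
\]
A knot of $p$ is an integer $k\geq 1$ with $\Delta p(k)>0$.

\item $\cC=\{p\in\ell_2:\ \Delta p(k)\ge0\text{ for all }k\ge1\}$, a closed convex subset of $\ell_2$.

\item $X_1,\dots,X_n$ are i.i.d.\ with pmf $p_0\in\cC$, whose support is $\{0,\dots,S\}$ for an unknown integer $S\ge1$. (Any other known left endpoint is brought to $0$ by translation.) The empirical pmf is $p_n(k)=n^{-1}\sum_{i=1}^n\mathbf 1_{\{X_i=k\}}$. The LSE $\widehat p_n$ is the minimizer of $\|p-p_n\|$ over $p\in\cC$.

\item $\cK$ is the set of knots of $p_0$ in $\{1,\dots,S\}$, and $\cL=\{1,\dots,S\}\setminus\cK$. The only other knot of $p_0$ is $S+1$, where $\Delta p_0(S+1)=p_0(S)>0$. We set
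\[
\delta=\min\{\Delta p_0(k):\ k\in\cK\cup\{S+1\}\}>0 .
\]

\item A vector $(g(0),\dots,g(S+1))\in\RR^{S+2}$ is identified with the sequence obtained by appending zeros. We denote by $\Pi$ the Euclidean projection of $\RR^{S+2}$ onto the closed convex cone
\[
\cC(\cK)=\{g\in\RR^{S+2}:\ \Delta g(k)\ge0\text{ for all }k\in\cL\}.
\]
This cone consists of the vectors that are convex between any two consecutive points of $\{0\}\cup\cK\cup\{S+1\}$.

\item With $\UU$ a standard Brownian bridge and $F_{p_0}(-1)=0$, let
\[
\WW(k)=\UU(F_{p_0}(k))-\UU(F_{p_0}(k-1)),\qquad k=0,\dots,S+1 .
\]
This is a centered Gaussian vector with covariances $p_0(j)\mathbf 1_{\{j=k\}}-p_0(j)p_0(k)$. Its empirical counterpart is $\WW_n=\sqrt n(p_n-p_0)\in\RR^{S+2}$.
\end{itemize}

We use one textbook fact about projections: in a Hilbert space, every point has a unique nearest point in a given nonempty closed convex set, and the nearest-point map is $1$-Lipschitz. Thus $\widehat p_n$ and $\Pi$ are well defined and $\Pi$ is continuous. As $\cC(\cK)$ is a cone, $\Pi(tw)=t\,\Pi w$ for $t\ge0$. In particular $\Pi0=0$, so that $\|\Pi w\|\le\|w\|$.

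\section{An exact representation of the convex LSE}\label{sec:identity}

Near $p_0$, the minimization that defines the LSE is solved by $\Pi$.

\begin{prop}\label{prop:identity}
If $\|p_n-p_0\|\le\delta/\sqrt6$, then on the whole of $\NN$,
\begin{equation}\label{eq:identity}
\widehat p_n=p_0+\Pi(p_n-p_0).
\end{equation}
\end{prop}

By the strong law of large numbers, the hypothesis holds almost surely for all large $n$. That $\widehat p_n$ eventually vanishes beyond $S+1$, an ingredient of the original proof \citep[Proposition 3.5]{BDK14}, is therefore a consequence here.

The coordinate $S+1$ cannot be left out, although no observation falls there. For instance, if $p_0=(2/3,1/3,0)$ and $p_n-p_0=(-a,a,0)$ with $a>0$ small, then $S=1$, $\cL=\{1\}$, and \eqref{eq:identity} gives $\widehat p_n=(2/3-a/2,\,1/3,\,a/2)$.

\section{Asymptotics of the convex LSE}\label{sec:asymp}

\subsection{The weak limit}

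Let $\widehat g=\Pi\WW$, the unique minimizer of $\frac12\sum_{k=0}^{S+1}(g(k)-\WW(k))^2$ over $g\in\cC(\cK)$. Put $\widehat\GG=F_{\widehat g}$ and $\widehat\HH=H_{\widehat g}$. The following is Theorem 4.2 of \citet{BDK14}.

\begin{theorem}\label{thm:main}
Let $p_0$ be a convex pmf on $\NN$ with support $\{0,\dots,S\}$. As $n\to\infty$,
\[
\sqrt n\,\big(H_{\widehat p_n}-H_{p_0},\ F_{\widehat p_n}-F_{p_0},\ \widehat p_n-p_0\big)\ \Rightarrow\ \big(\widehat\HH,\ \widehat\GG,\ \widehat g\big),
\]
jointly as processes on $\{0,\dots,S+1\}$.
\end{theorem}

\subsection{Characterization of the limit and speed of convergence}

The two results below play no part in the proof of Theorem~\ref{thm:main}. The first one, taken at $w=\WW$, is the characterization of $\widehat g$ in \citet[Theorem 4.1]{BDK14}. We include it so that both of their descriptions of the limit are covered.

\begin{prop}\label{prop:char}
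Let $w\in\RR^{S+2}$, $g\in\cC(\cK)$ and $J(g)=\{x\in\cL:\Delta g(x)=0\}$. Then $g=\Pi w$ if and only if $H_g(x)\ge H_w(x)$ for all $x\in\{0,\dots,S+2\}$, with equality whenever $x\notin J(g)$.
\end{prop}

Because \eqref{eq:identity} has no remainder term, it also transfers the rate in the central limit theorem to the LSE.

\begin{theorem}\label{thm:rate}
Let $Z_n$ be the restriction of $\sqrt n(\widehat p_n-p_0)$ to $\{0,\dots,S+1\}$. There is a constant $c$, depending only on $p_0$, such that for all $n\ge1$ and all convex Borel sets $A\subset\RR^{S+2}$,
\[
\big|P(Z_n\in A)-P(\widehat g\in A)\big|\le c/\sqrt n .
\]
\end{theorem}

In particular, the Kolmogorov distances between the marginals of $Z_n$ and of $\widehat g$, which \citet[Section 5.3]{BDK14} study by simulation, are $O(n^{-1/2})$.

\section{Proofs}\label{sec:proofs}

\noindent\textbf{Proof of Proposition~\ref{prop:identity}.}
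Put $w=p_n-p_0$, $g=\Pi w$ and $q=p_0+g$. Note that $w$ vanishes beyond $S$.

\smallskip
\emph{No element of $\cC$ is closer to $p_n$ than $q$.} Let $p\in\cC$, and let $h\in\RR^{S+2}$ be the restriction of $p-p_0$ to $\{0,\dots,S+1\}$. For $k\in\cL$ we have $\Delta h(k)=\Delta p(k)\ge0$, so $h\in\cC(\cK)$. Since $h-w$ is a restriction of $p-p_n$,
\[
\|q-p_n\|=\|g-w\|\le\|h-w\|\le\|p-p_n\| .
\]

\emph{The sequence $q$ belongs to $\cC$.} Raising the last coordinate of $g$ decreases none of $\Delta g(1),\dots,\Delta g(S)$. Hence $g(S+1)\ge0$, for otherwise raising it to $0=w(S+1)$ would give a point of $\cC(\cK)$ closer to $w$. If $k\geq 1$ is not a knot of $p_0$, then $\Delta q(k)=\Delta g(k)$. This is nonnegative for $k\in\cL$, equals $g(S+1)\ge0$ for $k=S+2$, and is zero for $k>S+2$. If $k$ is a knot of $p_0$, the Cauchy--Schwarz inequality gives
\[
\Delta q(k)\ge\delta-\sqrt6\,\|g\|\ge\delta-\sqrt6\,\|w\|\ge0 .
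\]
As $q$ has finite support, $q\in\cC$. By uniqueness of the LSE, $q=\widehat p_n$. \hfill$\Box$

\bigskip

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
We have $E\|p_n-p_0\|^2=n^{-1}\sum_kp_0(k)(1-p_0(k))\le1/n$. By Proposition~\ref{prop:identity}, the homogeneity of $\Pi$ and Markov's inequality,
\begin{equation}\label{eq:coupling}
P\big(\sqrt n(\widehat p_n-p_0)\ne\Pi\WW_n\big)\le\frac{6}{n\delta^2}.
\end{equation}
The multinomial central limit theorem gives $\WW_n\Rightarrow\WW$, so $\Pi\WW_n\Rightarrow\widehat g$ by continuity of $\Pi$. With \eqref{eq:coupling}, this shows that $\sqrt n(\widehat p_n-p_0)\Rightarrow\widehat g$ on $\{0,\dots,S+1\}$. The joint convergence follows by applying the linear map $g\mapsto(H_g,F_g,g)$, whose values on $\{0,\dots,S+1\}$ involve only $g(0),\dots,g(S+1)$. \hfill$\Box$

\bigskip

\noindent\textbf{Proof of Proposition~\ref{prop:char}.}
As in \citet{DHKR13} and \citet{BDK14}, consider the triangular sequences $e_x(k)=\max(x-k,0)$, here for $x=1,\dots,S+2$. They lie in $\RR^{S+2}$ and satisfy $\Delta e_x(k)=\mathbf 1_{\{k=x\}}$, so they form a basis in which $g$ has coordinates $c_x=\Delta g(x)$. In these coordinates $\cC(\cK)$ is a product of half-lines ($c_x\ge0$ for $x\in\cL$) and lines. The convex function $\frac12\|g-w\|^2$ has partial derivative
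\[
\langle g-w,e_x\rangle=H_g(x)-H_w(x)
\]
with respect to $c_x$. It is therefore minimal at $g$ if and only if this derivative is nonnegative where $c_x$ is the endpoint of a half-line, that is for $x\in J(g)$, and zero for the other $x$. Finally, $H_g(0)=H_w(0)=0$. \hfill$\Box$

\bigskip

\noindent\textbf{Proof of Theorem~\ref{thm:rate}.}
We use the following theorem of \citet{Ben03}. If $Y_1,Y_2,\dots$ are i.i.d.\ centered vectors in $\RR^d$ with identity covariance and $N$ is standard Gaussian in $\RR^d$, then for every convex Borel set $B$,
\[
\Big|P\Big(n^{-1/2}\sum_{i=1}^nY_i\in B\Big)-P(N\in B)\Big|\le c_0\,d^{1/4}\,n^{-1/2}\,E\|Y_1\|^3,
\]
where $c_0$ is an absolute constant. The vector $\WW_n$ is a normalized sum of bounded centered i.i.d.\ vectors. These vectors and $\WW$ lie almost surely in the range of their common covariance matrix. After a linear change of coordinates on that range, the theorem gives a constant $c_1$, depending only on $p_0$, such that
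\begin{equation}\label{eq:BE}
|P(\WW_n\in B)-P(\WW\in B)|\le c_1/\sqrt n
\end{equation}
for all convex Borel sets $B\subset\RR^{S+2}$.

Now $\Pi^{-1}(A)$ is the disjoint union, over $J\subset\cL$, of the Borel sets
\[
B_J=\{w\in\RR^{S+2}:\ \Pi w\in A,\ J(\Pi w)=J\}.
\]
Each $B_J$ is convex. Indeed, let $w,w'\in B_J$ and $t\in[0,1]$. The vector $g=t\,\Pi w+(1-t)\Pi w'$ lies in $A\cap\cC(\cK)$ and has $J(g)=J$. By linearity, it satisfies the conditions of Proposition~\ref{prop:char} relative to $tw+(1-t)w'$. Hence $g=\Pi(tw+(1-t)w')$, and $tw+(1-t)w'\in B_J$.

Summing \eqref{eq:BE} over the at most $2^S$ sets $B_J$ and using \eqref{eq:coupling}, we obtain
\[
|P(Z_n\in A)-P(\widehat g\in A)|\le\frac{2^Sc_1}{\sqrt n}+\frac6{n\delta^2},
\]
so that $c=2^Sc_1+6/\delta^2$ has the required property. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem[Anevski and Pastukhov(2018)]{AP18}
Anevski, D. and Pastukhov, V. (2018). The asymptotic distribution of the isotonic regression estimator over a general countable pre-ordered set. \emph{Electron. J. Stat.} \textbf{12} 4180--4208.

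\bibitem[Balabdaoui et~al.(2014)]{BDK14}
Balabdaoui, F., Durot, C. and Koladjo, F. (2014). On asymptotics of the discrete convex LSE of a pmf. arXiv:1404.3094. Published in \emph{Bernoulli} \textbf{23} (2017) 1449--1480. Result and section numbers refer to the 2014 preprint.

\bibitem[Bentkus(2003)]{Ben03}
Bentkus, V. (2003). On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference} \textbf{113} 385--402.

\bibitem[Chernoff(1954)]{Che54}
Chernoff, H. (1954). On the distribution of the likelihood ratio. \emph{Ann. Math. Statist.} \textbf{25} 573--578.

\bibitem[Dontchev and Rockafellar(2009)]{DR09}
Dontchev, A.~L. and Rockafellar, R.~T. (2009). \emph{Implicit Functions and Solution Mappings}. Springer.

\bibitem[D\"umbgen(1993)]{Dum93}
D\"umbgen, L. (1993). On nondifferentiable functions and the bootstrap. \emph{Probab. Theory Related Fields} \textbf{95} 125--140.

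\bibitem[Durot et~al.(2013)]{DHKR13}
Durot, C., Huet, S., Koladjo, F. and Robin, S. (2013). Least-squares estimation of a convex discrete distribution. \emph{Comput. Statist. Data Anal.} \textbf{67} 282--298.

\bibitem[Fang and Santos(2019)]{FS19}
Fang, Z. and Santos, A. (2019). Inference on directionally differentiable functions. \emph{Rev. Econ. Stud.} \textbf{86} 377--412. arXiv:1404.3763.

\bibitem[Geyer(1994)]{Gey94}
Geyer, C.~J. (1994). On the asymptotics of constrained $M$-estimation. \emph{Ann. Statist.} \textbf{22} 1993--2010.

\bibitem[Grenander(1956)]{Gre56}
Grenander, U. (1956). On the theory of mortality measurement, II. \emph{Skand. Aktuarietidskr.} \textbf{39} 125--153.

\bibitem[Groeneboom et~al.(2001)]{GJW01}
Groeneboom, P., Jongbloed, G. and Wellner, J.~A. (2001). Estimation of a convex function: characterizations and asymptotic theory. \emph{Ann. Statist.} \textbf{29} 1653--1698.

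\bibitem[Jankowski and Wellner(2009)]{JW09}
Jankowski, H.~K. and Wellner, J.~A. (2009). Estimation of a discrete monotone distribution. \emph{Electron. J. Stat.} \textbf{3} 1567--1605.

\bibitem[Prakasa Rao(1969)]{Rao69}
Prakasa Rao, B.~L.~S. (1969). Estimation of a unimodal density. \emph{Sankhy\=a Ser. A} \textbf{31} 23--36.

\bibitem[Shapiro(1991)]{Sha91}
Shapiro, A. (1991). Asymptotic analysis of stochastic programs. \emph{Ann. Oper. Res.} \textbf{30} 169--186.

\bibitem[Zarantonello(1971)]{Zar71}
Zarantonello, E.~H. (1971). Projections on convex sets in Hilbert space and spectral theory. In \emph{Contributions to Nonlinear Functional Analysis} 237--424. Academic Press.

\end{thebibliography}

\end{document}
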